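\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Alt}{\mathop{\mathrm{Alt}}}
\newcommand{\Sym}{\mathop{\mathrm{Sym}}}
\newcommand{\Aut}{\mathop{\mathrm{Aut}}}
\newcommand{\Out}{\mathop{\mathrm{Out}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\GU}{\mathrm{GU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\OO}{\mathrm{O}}
\renewcommand{\wr}{\mathop{\mathrm{wr}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem~A}
\def\cent#1#2{{\bf C}_{#1}(#2)}
\def\Z#1{{\bf Z}(#1)}
\def\E#1{{\bf E}(#1)}
\def\F#1{{\bf F}(#1)}
\def\FF#1{{\bf F^*}(#1)}
\def\Op#1#2{{\bf O}_{#1}(#2)}

\begin{document}

\title[Nearly coprime subdegrees]{Nearly coprime subdegrees and the order of a point stabilizer in a finite primitive group}
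\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20B15, 20H30}
\keywords{coprime subdegrees; primitive groups; Sims conjecture}

\begin{abstract}
The order of a point stabilizer in a finite primitive group is bounded in terms of any non-trivial subdegree (the Sims conjecture), and no three non-trivial subdegrees are pairwise coprime. We prove a theorem containing both statements: if four non-trivial subdegrees have pairwise greatest common divisors at most $g$, then the order of a point stabilizer is bounded in terms of $g$ alone. Four cannot be replaced by three. Outside the diagonal types the bound is $2^{g^c}$, which is optimal up to the absolute constant $c$. We obtain similar results for the orbits of irreducible linear groups and for the faithful transitive actions of arbitrary finite groups.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The subject of this paper is the size of the common divisors of the \emph{subdegrees} of a finite primitive group $G$. These are the lengths of the orbits of a point stabilizer $G_\omega$, and those different from $1$ are called \emph{non-trivial}. Throughout, $g\geq 2$ is an integer. We call positive integers $d_1,\ldots,d_s$, not necessarily distinct, \emph{$g$-coprime} if $\gcd(d_i,d_j)\leq g$ whenever $i\neq j$. Subgroups of a finite group are \emph{$g$-coprime} if their indices are.

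\begin{theorem}\label{main}
There exist a function $f$ and an absolute constant $c$ with the following property. If a finite primitive group $G$ has four $g$-coprime non-trivial subdegrees, then $|G_\omega|\leq f(g)$. If moreover $G$ is not of simple or compound diagonal type, then $|G_\omega|\leq 2^{g^c}$.
\end{theorem}

This theorem joins two lines of work. The first is the conjecture of Sims, proved by Cameron, Praeger, Saxl and Seitz~\cite{CPSS} (see also~\cite{PT}), that $|G_\omega|$ is bounded in terms of any non-trivial subdegree $d$. This is the case $d_1=d_2=d_3=d_4=d=g$ of Theorem~\ref{main}. In general, our hypothesis says nothing directly about the size of any subdegree.

The second goes back to Marie Weiss, who showed that the largest subdegree is coprime to no non-trivial subdegree, and to the questions of Neumann and Cameron in~\cite{Neumann}. Later contributions include~\cite{IP,DGPS1,CGM}. Dolfi, Guralnick, Praeger and Spiga~\cite{DGPS2} proved that a finite primitive group never has three pairwise coprime non-trivial subdegrees. This too is contained in Theorem~\ref{main}. Indeed, if $G$ had such subdegrees $d_1,d_2,d_3$, then for every large prime $m$ the primitive group $G\wr\Sym(m)$ would have the four $d_1$-coprime subdegrees $d_1^m,d_2^m,d_3^m,md_1$. Our proof uses~\cite{DGPS2}, but it does not use the Sims conjecture.

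Four subdegrees are needed. The group $J_1$ of degree $266$ has subdegrees $11$ and $12$. So, for $m$ coprime to $66$, the group $J_1\wr\Sym(m)$ has the $11$-coprime subdegrees $11^m$, $12^m$ and $11m$. The natural action of $\Sym(g+1)$ shows that the bound $2^{g^c}$ is optimal up to the value of $c$. We do not know whether a bound of this shape holds for the diagonal types.

The proof requires two results of independent interest. They are quantitative counterparts of the theorems in~\cite{DGPS1} on coprime faithful subdegrees and on coprime orbits of linear groups.

\begin{theorem}\label{corefree}
If a finite group $H$ has four $g$-coprime core-free subgroups, then $|H|$ is bounded in terms of $g$.
\end{theorem}

\begin{theorem}\label{linear}
Let $V$ be a faithful finite-dimensional module for a finite group $H$ over a field of characteristic $p\geq 0$, with $\Op pH=1$ if $p>0$. Suppose that $B_1,B_2,B_3$ are $g$-coprime subgroups of $H$, and that each $\cent V{B_i}$ generates $V$ as a module. Then $|H|\leq 2^{g^c}$, for an absolute constant $c$. In particular, this bound holds if $V$ is irreducible and three orbits of non-zero vectors have $g$-coprime lengths.
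\end{theorem}

The numbers four and three are again optimal. The group $\Alt(5)\wr\Sym(m)$ has faithful transitive actions of degrees $5^m,6^m$ and $5m$, and the monomial group $\{\pm1\}\wr\Sym(m)$ has orbits of lengths $2m$ and $2^m$ on vectors.

Following~\cite{DGPS1}, a subgroup of a nonabelian simple group $T$ is \emph{pseudo-maximal} if it is the stabilizer in $T$ of a point in a faithful primitive action of an almost simple group with socle $T$. We deduce Theorem~\ref{main} from Theorems~\ref{corefree} and~\ref{linear} and the following statement.

\begin{thmA}
Let $T$ be a finite nonabelian simple group acting transitively with pseudo-maximal point stabilizer $T_\delta$. If $T$ has four $g$-coprime non-trivial subdegrees, then $|T_\delta|\leq 2^{g^c}$, for an absolute constant $c$.
\end{thmA}

All these results depend on the Classification of Finite Simple Groups. Section~\ref{div} contains the divisibility results on which everything rests, and Section~\ref{lin} proves Theorems~\ref{corefree} and~\ref{linear}. After some lemmas in Section~\ref{aux}, we prove Theorem~A in Sections~\ref{alt}--\ref{classical}. The sporadic groups and the Tits group affect only the constants, and we ignore them. Section~\ref{final} completes the proof of Theorem~\ref{main}, using the O'Nan--Scott theorem~\cite{LPS} with the names of the types as in~\cite{DGPS2}.

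As in~\cite{DGPS1,DGPS2}, there are consequences for fields.

\begin{corollary}\label{fields}
Let $K/k$ be a finite separable extension with normal closure $L$.
\begin{enumerate}
\item[(a)] Suppose that $K=k[\theta]$ is a minimal extension of $k$. If the minimal polynomial of $\theta$ over $k$ has four non-linear irreducible factors over $K$ of $g$-coprime degrees, then $[L:K]$ is bounded in terms of $g$.
\item[(b)] If $L$ is the normal closure of each of four extensions of $k$ of $g$-coprime degrees, then $[L:k]$ is bounded in terms of $g$.
\end{enumerate}
\end{corollary}
\begin{proof}
In~(a), the group $\mathrm{Gal}(L/k)$ is primitive on the conjugates of $\theta$, with stabilizer $\mathrm{Gal}(L/K)$, and the degrees of the factors are its subdegrees. So Theorem~\ref{main} applies. In~(b), the four fields correspond to core-free subgroups of $\mathrm{Gal}(L/k)$, and Theorem~\ref{corefree} applies.
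\end{proof}

\section{Divisibility results}\label{div}

\begin{notation}{\rm
Groups are finite and logarithms are to base $2$. A number is \emph{small} if it is at most $g^c$ for an absolute constant $c$. A group $X$ is \emph{small} if $\log|X|$ is small. We use \emph{bounded} to mean bounded by some function of $g$.

We write $\E X$, $\F X$ and $\FF X$ for the product of the components, the Fitting subgroup and the generalized Fitting subgroup of $X$. For a nonabelian simple group $S$, we let $R_S(X)$ be the smallest normal subgroup of $X$ such that $S$ is not a section of $X/R_S(X)$. Then $R_S(R_S(X))=R_S(X)$, the operator $R_S$ commutes with homomorphisms, and $R_S(Y)\leq R_S(X)$ whenever $Y\leq X$.}
\end{notation}

Since $|\Aut(X)|\leq |X|^{\log|X|}$, the automorphism group of a small group is small. Hence $X$ is small, or of bounded order, as soon as $\FF X$ is.

We use two observations without comment. First, $|H:A|=|H:AN|\,|N:A\cap N|$ for $N\unlhd H$, so $g$-coprime subgroups of $H$ yield $g$-coprime subgroups of $N$ and of $H/N$. Second, for each prime $r$, at most one member of a $g$-coprime list has $r$-part greater than $g$.

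We also need the following four results. The numbering is that of the arXiv versions.
\begin{enumerate}
\item[(F1)] No nonabelian simple group has three proper subgroups of pairwise coprime indices~\cite[Lemma~5.2]{DGPS1}.
\item[(F2)] In a non-trivial irreducible module, no two orbits of non-zero vectors have coprime lengths~\cite[Theorem~1.2]{DGPS1}.
\item[(F3)] A nonabelian simple group acting transitively with pseudo-maximal stabilizer has no three pairwise coprime non-trivial subdegrees~\cite[Theorem~A]{DGPS2}.
\item[(F4)] If $\E X\neq 1$, all components of $X$ have isomorphic simple quotients, and $\cent X{\E X}$ is soluble, then $\E X$ is the only subgroup of $X$ isomorphic to $\E X$~\cite[Lemma~2.6]{DGPS2}.
\end{enumerate}

\begin{lemma}\label{count}
Let $H$ be transitive on a set $\mathcal O$. If $A\leq H$ stabilizes a non-empty subset $\Sigma$ of $\mathcal O$, then $|\mathcal O|$ divides $|H:A|\,|\Sigma|$. In particular, if each of two $g$-coprime subgroups stabilizes a non-empty subset of size at most $s$, then $|\mathcal O|\leq gs^2$.
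\end{lemma}
\begin{proof}
Count in two ways the pairs $(Ah,x)$ with $x\in\Sigma^h$.
\end{proof}

\begin{lemma}\label{heavy}
Let $\mathcal D$ be a set of integers greater than $1$, no three of which are pairwise coprime, and suppose that at most $u$ primes divide members of $\mathcal D$. Let $n_1,n_2,n_3$ be $g$-coprime, each written as a product of members of $\mathcal D$. Then one of these products has at most $u\log g$ factors.
\end{lemma}
\begin{proof}
Call a prime $r$ \emph{heavy} for $n_i$ if the $r$-part of $n_i$ exceeds $g$. A prime that is not heavy for $n_i$ divides at most $\log g$ of its factors. So, if the lemma fails, each $n_i$ has a factor divisible only by primes heavy for $n_i$. No prime is heavy for two of the $n_i$, and hence these three factors are pairwise coprime, a contradiction.
\end{proof}

We say that a simple group of Lie type has \emph{low rank} if it is exceptional, or classical of dimension less than $30$.

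\begin{lemma}\label{LP}
There is an absolute constant $J$ with the following property. Let $T$ be of low rank and characteristic $p$, and let $X\leq T$ with $\Op pX=1$. Then $X$ has normal subgroups $X_2\leq X_1$ such that
\begin{enumerate}
\item[(a)] $|X:X_1|\leq J$;
\item[(b)] $X_2$ is a central $p'$-subgroup of $X_1$ with at most $J$ generators;
\item[(c)] $X_1/X_2$ is a direct product of at most $J$ simple groups of Lie type in characteristic $p$, each of rank at most $J$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T\leq\GL_n(\overline{\mathbb F}_p)$ for an absolute constant $n$. By Larsen and Pink~\cite[Theorem~0.2]{LP}, there are normal subgroups $X_2\leq X_1$ of $X$ such that $|X:X_1|$ is at most a function of $n$, the group $X_2$ is an abelian $p'$-group, and $X_1/X_2$ is a direct product of simple groups of Lie type in characteristic $p$.

As $X_2$ is diagonalizable, it has at most $n$ generators and $|X:\cent X{X_2}|\leq n!$. Replace $X_1$ by $\cent{X_1}{X_2}$. The simple factors now come from components of $X$. There are at most $n$ of these, because an irreducible $\E X$-module on which $b$ components act non-trivially has dimension at least $2^b$. Their ranks are at most a function of $n$, because $p$-subgroups of $X$ have class less than $n$.
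\end{proof}

\begin{proposition}\label{simple}
If a nonabelian simple group $S$ has three $g$-coprime proper subgroups, then $S$ is small. Moreover, the number of isomorphism types of such groups $S$ is small.
\end{proposition}
\begin{proof}
It suffices to show that $n$ is small when $S=\Alt(n)$, and that $q$ and $\ell$ are small when $S$ is of Lie type over $\mathbb F_q$ with untwisted rank $\ell$.

Let $S=\Alt(n)$ with $n$ large and $n>2g$. By~\cite{Ingham} there is a prime $r$ with $n-n^{2/3}\leq r\leq n-3$. Two of the subgroups have index prime to $r$, and so contain an $r$-cycle. By Jordan's theorem they are intransitive. Hence they stabilize sets of sizes $k$ and $l$ with $1\leq k\leq l\leq n^{2/3}$. As in~\cite{ES}, the identity $\binom nl\binom lk=\binom nk\binom{n-k}{l-k}$ gives
\[
g\geq\gcd\left(\binom nk,\binom nl\right)\geq\binom nk\Big/\binom lk\geq \frac nl\geq n^{1/3}.
\]

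Now let $S$ be of Lie type in characteristic $p$. We may take the three subgroups to be maximal. Two of them have index with $p$-part at most $g$.

Suppose that both of these are parabolic. Let $e$ be the largest integer such that the cyclotomic polynomial $\Phi_e$ divides the order polynomial of $S$. The order formulas show that $e\geq\ell$ and that $\Phi_e(q)$ divides the index of every proper parabolic subgroup. Thus $g\geq\Phi_e(q)\geq q^{\varphi(e)}/4$, and we are done.

We may therefore assume that $S$ has a non-parabolic maximal subgroup $M$ with $|S:M|_p\leq g$. By the Borel--Tits theorem~\cite[Theorem~3.1.3]{GLS}, we have $\Op pM=1$.

Suppose that $S$ is classical of dimension $n\geq30$. We claim that $|S:M|_p\geq q^{n/3}$, which suffices. For the geometric subgroups this is read off from the orders in~\cite[Chapter~4]{KL}. The least values are at least $q^{n/2-1}$, and they come from stabilizers of non-singular points and from $\OO_n^{\pm}(q)<\Sp_n(q)$. For the other subgroups, Liebeck~\cite{Liebeck} shows that $|M|<q^{6n}$ or $M\leq\Sym(n+2)$. Then $|M|_p\leq q^{6n}$, while $|S|_p\geq q^{n(n-2)/4}\geq q^{7n}$.

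Finally, suppose that $S$ has low rank. Put $z=q^\ell$, or $z=q^{\ell/2}$ for the Suzuki and Ree groups. There is an absolute constant $C$ such that $|S|\leq C|S|_p^2z$ and, by the bounds on character degrees in~\cite{LS}, $|S:M|\geq z/C$. Apply Lemma~\ref{LP} to $M$ and put $Y=X_1/X_2$, so that $|Y|_p\geq|S|_p/(Jg)$. The order formulas give an absolute constant $0<\varepsilon<1$ such that $|L|\geq|L|_p^{2+\varepsilon}$ for all simple groups $L$ of Lie type in characteristic $p$ of rank at most $J$. Therefore
\[
z/C\leq|S|/|Y|\leq Cz(Jg)^3|S|_p^{-\varepsilon}.
\]
So $|S|_p$ is a small number, and hence so is $q$.
\end{proof}

Let $N\unlhd H$ be a product of components of $H$. The \emph{support} in $N$ of a subgroup $A\leq H$ is the set of components of $N$ not contained in $A$. This set is $A$-invariant.

\begin{proposition}\label{layer}
Let $N\unlhd H$ be a product of components, all with simple quotient $S$. If three $g$-coprime subgroups of $H$ have non-empty supports in $N$, then $S$ satisfies the hypothesis of Proposition~\ref{simple}, and one of the three supports has small size. Hence, among four such subgroups, two have supports of small size.
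\end{proposition}
\begin{proof}
Write $N/\Z N=S_1\times\cdots\times S_m$, with projections $\pi_j$. Let $A$ be one of the three subgroups, and let $\overline A$ be the image of $A\cap N$. As components are perfect, the support of $A$ corresponds to the set of $j$ with $S_j\not\leq\overline A$. The index $|H:A|$ is divisible by
\[
|S_1\times\cdots\times S_m:\overline A|=\prod_{j=1}^m\bigl|S_j:\pi_j\bigl(\overline A\cap(S_1\times\cdots\times S_j)\bigr)\bigr|.
\]
Let $t\geq1$ be the number of factors on the right that exceed $1$. Each of them is the index of a proper subgroup of $S$. So Proposition~\ref{simple} applies to $S$, and the number of primes dividing $|S|$ is small. By (F1) and Lemma~\ref{heavy}, we may choose $A$ with $t$ small.

The group $\overline A$ has exactly $m-t$ composition factors isomorphic to $S$, and so does $R=R_S(\overline A)$. Each $\pi_j(R)$ is $1$ or $S_j$. By Scott's lemma~\cite[p.~328]{Scott}, $R$ is a direct product of $m-t$ full diagonal subgroups on disjoint sets of coordinates. At least $m-2t$ of these sets are singletons. So the support of $A$ has size at most $2t$.
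\end{proof}

\begin{corollary}\label{components}
If $H$ has three $g$-coprime core-free subgroups, then every component of $H$ is small, and the number of $H$-orbits on components is small. If $H$ has four such subgroups, then $\E H$ is small.
\end{corollary}
\begin{proof}
For each $S$ that occurs, apply Proposition~\ref{layer} to the product of all components with simple quotient $S$. The number of such $S$ is small. Each component is small, since the Schur multiplier of $S$ has order at most $|S|$. The support of a core-free subgroup meets every orbit, which gives the first assertion. With four subgroups, Lemma~\ref{count} shows that each orbit has small length.
\end{proof}

\section{Linear groups and core-free subgroups}\label{lin}

\begin{proof}[Proof of Theorem~\ref{linear}]
The core of $B_i$ fixes every translate of $\cent V{B_i}$, so $B_i$ is core-free. We show that $\F H$ and $\E H$ are small.

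Let $L=\Op rH\neq1$. Then $r\neq p$. Also $r\leq g$, since $r$ divides all three indices. We may assume that $|L:L\cap B_i|\leq g$ for $i=1,2$. Let $\mathcal I$ be the set of isomorphism classes of irreducible constituents of the completely reducible $L$-module $V$. For $i=1,2$, let $\Sigma_i\subseteq\mathcal I$ consist of the classes in which $L\cap B_i$ fixes a non-zero vector. These are quotients of a permutation module of dimension at most $g$. So $|\Sigma_i|\leq g$, and on each member of $\Sigma_i$ the $r$-group $L$ induces a group of order at most $2^g$.

The set $\Sigma_i$ is $B_i$-invariant, and it meets every $H$-orbit on $\mathcal I$ because $\cent V{B_i}$ generates $V$. So there are at most $g$ orbits, each of length at most $g^3$ by Lemma~\ref{count}. Hence $\log|L|\leq g^5$, and $\F H$ is small.

By Corollary~\ref{components}, it remains to show that each $H$-orbit $\mathcal O$ of components has small length. Let $L$ now be the product of the members of $\mathcal O$. Let $M$ be a quotient module of $V$ of least dimension on which $L$ acts non-trivially. Then $Y=[M,L]$ lies in every non-zero submodule of $M$. So $Y$ is irreducible and, since $L$ is perfect, $\cent ML=0$.

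By Clifford's theorem, $Y$ is a direct sum of $H$-conjugate irreducible $L$-modules. For such a module $U$, let $\sigma(U)$ be the set of members of $\mathcal O$ acting non-trivially on $U$. No member of $\sigma(U)$ fixes a non-zero vector of $U$, and $b=|\sigma(U)|\geq1$ does not depend on $U$.

\smallskip
\noindent\textsc{Case $M=Y$. }Choose $0\neq v_i\in\cent M{B_i}$. Let $\mathcal E_i$ be the family of sets $\sigma(U)$ for which $v_i$ has non-zero projection to the $U$-homogeneous component. This family is $B_i$-invariant. Its members lie in the support of $B_i$ in $L$, so $b$ is small by Proposition~\ref{layer}.

Let $\mathcal D$ be the set of lengths of the $L$-orbits on $U\setminus\{0\}$, which does not depend on $U$. Suppose that $\mathcal E_i$ has $k$ pairwise disjoint members. Then $L$ acts independently on $k$ corresponding homogeneous components. So $|v_i^L|$, and hence $|H:B_i|$, is divisible by a product of $k$ members of $\mathcal D$. If this happens for two values of $i$, then (F2) gives $2^k\leq g$.

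We may therefore assume that, for $i=1,2$, every pairwise disjoint subfamily of $\mathcal E_i$ has size at most $\log g$. The union of a maximal such subfamily has size at most $\tau=b\log g$ and meets every member of $\mathcal E_i$. Let $\Sigma_i$ be the set of components lying in at least $|\mathcal E_i|/\tau$ members of $\mathcal E_i$. Then $\Sigma_i$ is non-empty and $B_i$-invariant, and $|\Sigma_i|\leq b\tau$. By Lemma~\ref{count}, $|\mathcal O|$ is small.

\smallskip
\noindent\textsc{Case $M\neq Y$. }Since $\cent ML=0$, we have $H^1(L,Y)\neq0$. So $p>0$ and $H^1(L,U)\neq0$. If $\sigma(U)$ contained distinct components $Q_1$ and $Q_2$, restriction would embed $H^1(L,U)$ in the $Q_2$-fixed points of $H^1(Q_1,U)$. But the $Q_2$-module $H^1(Q_1,U)$ is a section of a direct sum of copies of $U$, and so has no trivial composition factor. Hence $b=1$. Thus $Y=\bigoplus_{Q\in\mathcal O}[Y,Q]$, and each $Q$ centralizes all summands but its own.

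Let $w\in M$ and $Q\in\mathcal O$. For $x\in Q$, the projection of $w^x-w$ to the other summands defines a homomorphism on the perfect group $Q$. So $w^x-w\in[Y,Q]$, and it follows that
\[
|w^L|=\prod_{Q\in\mathcal O}|w^Q|.
\]
Choose $w_i\in\cent M{B_i}\setminus Y$. The sum of the vectors in $w_i^L$ lies in $\cent ML=0$ and is congruent to $|w_i^L|w_i$ modulo $Y$. So $p$ divides $|w_i^L|$. Hence the $B_i$-invariant set $\Sigma_i=\{Q\in\mathcal O: p\text{ divides }|w_i^Q|\}$ is non-empty, and $p^{|\Sigma_i|}$ divides $|H:B_i|$. For two values of $i$ we get $|\Sigma_i|\leq\log g$, and Lemma~\ref{count} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{corefree}]
Let $A_1,\ldots,A_4$ be the subgroups. By Corollary~\ref{components}, it suffices to bound $|\F H|$. Let $N=\Op pH\neq1$. Then $p$ divides all four indices, so $p\leq g$. We may assume that $|H:A_i|_p\leq g$ for $i=1,2,3$.

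Let $Z=\Omega_1(\Z N)$, let $M$ be its dual $\mathbb F_pH$-module, and define $Q$ by $Q/\cent HM=\Op p{H/\cent HM}$. For $i\leq3$, the annihilator of $Z\cap A_i$ in $M$ is $A_i$-invariant, has order at most $g$, and has at most $g$ translates under $Q$. Let $W_i$ be the sum of these translates. Then $W_i$ is $A_iQ$-invariant and of bounded order. It generates the module $M$, because $A_i$ is core-free. The subgroups $B_i=\cent{A_i}{W_i}$ are $g'$-coprime for some bounded $g'$.

Put $M_0=M$ and $M_{j+1}=[M_j,Q]$. The group $H/Q$ acts faithfully on $V=\bigoplus_jM_j/M_{j+1}$, and $\Op p{H/Q}=1$. The module $M_j$ is generated by the $j$-fold commutator $[W_i,Q,\ldots,Q]\leq W_i$, so $\cent V{B_i}$ generates $V$. By Theorem~\ref{linear}, $|H:Q|$ is bounded. As $M$ is spanned by $|H:Q|$ translates of $W_1$, the order of $Z$ is bounded.

Finally, consider the orbits of $N$ on the cosets of $A_1$ in $H$. The kernels of $N$ on these orbits have index at most $g!$ and trivial intersection. Some set of at most $\log|Z|$ of them has an intersection meeting $Z$ trivially. This intersection is normal in $N$, so it is trivial. Hence $|N|$ is bounded.
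\end{proof}

\section{Auxiliary lemmas}\label{aux}

\begin{notation}\label{setup}{\rm
Let $G_0$ be an almost simple primitive group on $\Delta$ with socle $T$, and let $T\leq G_1\unlhd G_0$. Fix $\delta\in\Delta$ and put $X=(G_1)_\delta$. We assume that there are points $\beta_1,\ldots,\beta_4\neq\delta$ such that the $X_{\beta_i}$ are $g$-coprime subgroups of $X$.}
\end{notation}

\begin{remark}\label{weak}{\rm
A non-trivial characteristic subgroup $N$ of $X$ has normalizer $(G_0)_\delta$ in $G_0$. So $N\leq N^x$ implies $\delta^x=\delta$. In particular $T_\delta$, which is non-trivial by~\cite{LPS}, fixes only $\delta$. Likewise, a non-trivial normal Sylow $r$-subgroup of $X$ fixes only $\delta$. If there is one, then $r$ divides every non-trivial subdegree, and so $r\leq g$.}
\end{remark}

The first lemma plays the role of the lemma of Pyber and Tracey~\cite{PT} on abelian-by-bounded stabilizers. The next two adapt arguments from~\cite[Sections~2 and~3]{DGPS2}.

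\begin{lemma}\label{abelian}
Suppose that $X$ has an abelian normal subgroup $A$, with a small number $\rho$ of generators, such that $X/A$ is small. Then $X$ is small.
\end{lemma}
\begin{proof}
Let $e=|X:A|$ and $A_1=\langle y^e\mid y\in X\rangle\leq A$. Then $A_1$ is characteristic in $X$ and $X/A_1$ is small. Let $P$ be the Sylow $r$-subgroup of $A_1$, and write $P_j=\{y^{r^j}\mid y\in P\}$. Choose $\beta=\delta^x\neq\delta$ with $|X:X_\beta|_r=r^a\leq g$. Let $r^b$ be the $r$-part of $e$, and put $s=a+b$. Then $P_a\leq X_\beta\leq X^x$, and so $P_s\leq P^x$.

Suppose that $P_{\rho s}\neq1$. The descending chain of groups $\Omega_1(P_{js})$, for $0\leq j\leq\rho$, then consists of non-trivial groups of rank at most $\rho$. Two consecutive terms agree, and for some $j$ we get
\[
1\neq\Omega_1(P_{js})=\Omega_1(P_{(j+1)s})\leq\Omega_1(P_{js})^x.
\]
This contradicts Remark~\ref{weak}. Hence $|P|\leq r^{\rho^2s}$. As $a=0$ for $r>g$, summing over $r$ gives $\log|A_1|\leq\rho^2(g\log g+\log e)$.
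\end{proof}

\begin{lemma}\label{residual}
Let $S$ be a nonabelian composition factor of $X$ of largest order. Let $r$ be a prime and $\overline X=X/\Op rX$. If $S$ is not a section of $\overline X/\E{\overline X}$, then $S$ is small.
\end{lemma}
\begin{proof}
Let $N=R_S(X)$. Its image $\overline N$ is the product of the components of $\overline X$ with simple quotient $S$. If $N\leq X^x$, then $N=R_S(N)\leq R_S(X^x)=N^x$. So $N$ fixes only $\delta$.

Three of the proper subgroups $N_{\beta_i}$ of $N$ have index with $r$-part at most $g$. If one of them maps onto $\overline N$, then its index is a power of $r$, and hence at most $g$. Every non-trivial quotient of $N$ involves $S$, so $|S|\leq g!$. Otherwise, Proposition~\ref{layer} applies to the three images in $\overline N$.
\end{proof}

Taking $r$ not dividing $|X|$, we see that Lemma~\ref{residual} applies whenever $X$ is insoluble and $X/\E X$ is soluble.

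\begin{lemma}\label{homog}
Suppose that $\E X\neq1$, that all components of $X$ have simple quotient $S$, and that $\cent X{\E X}$ is soluble. Then $S$ is small, and so is every common divisor $t$ of the lengths of the $X$-orbits on components.
\end{lemma}
\begin{proof}
By (F4) and Remark~\ref{weak}, $\E X$ fixes only $\delta$. By Proposition~\ref{layer}, $S$ is small, and two of the $X_{\beta_i}$ have non-empty supports of small size. For each of these, Lemma~\ref{count} shows that $t$ divides $s_i|X:X_{\beta_i}|$ with $s_i$ small. So $t$ is small.
\end{proof}

\begin{lemma}\label{up}
If $T_\delta$ is small, then $X$ is small.
\end{lemma}
\begin{proof}
The group $\Out(T)$ is soluble. Its derived length, and the number of generators of any of its subgroups, are at most an absolute constant~\cite[Theorem~2.5.12]{GLS}. Notation~\ref{setup} applies to each term of the derived series of $G_1$. So it suffices to treat the case in which $X$ has a small normal subgroup $Y$ such that $X/Y$ is abelian with a small number of generators.

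Let $C=\cent XY$. Then $X/C$ is small and $[C,C]\leq\Z Y\leq\Z C$. So $C/\Z C$ is abelian of exponent dividing $|Y|$, and is therefore small. Now apply Lemma~\ref{abelian} with $A=\Z C$.
\end{proof}

In the next three sections we use Notation~\ref{setup} with $G_1=T$, and we show that $X=T_\delta$ is small.

\section{Alternating groups}\label{alt}

\begin{proof}[Proof of Theorem~A for the alternating groups]
Let $T=\Alt(n)$, where we may take $n\geq20$. We consider the natural action of $M=(G_0)_\delta$ of degree $n$.

If $M$ is intransitive, then $X=(\Sym(k)\times\Sym(n-k))\cap T$ with $k<n/2$. By Lemma~\ref{residual}, $\Alt(n-k)$ is small, and hence so is $T$.

Suppose that $M$ is primitive with nonabelian socle. This socle is $\E X$ and has trivial centralizer. It is the product of at most two minimal normal subgroups of $M$, each with the same number $m$ of simple factors. The $X$-orbits on components have length $m$ or $m/2$. By Lemma~\ref{homog}, $\E X$ is small, and hence so is $X$.

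Suppose that $M$ is primitive with abelian socle, so that $X=\mathrm{AGL}_d(r)\cap T$ with $n=r^d$. If $d=1$, then $r\leq g$ by Remark~\ref{weak}. If $d\geq2$, then $\mathrm{PSL}_d(r)$ is small by Lemma~\ref{residual}. In both cases $X$ is small.

Finally, suppose that $X=(\Sym(a)\wr\Sym(t))\cap T$ with $n=at$ and $a,t\geq2$. We identify the points of $\Delta$ with partitions. If $a\geq5$, then $a$ and $t$ are small by Lemma~\ref{homog}. If $a=2$, then $t$ is small by Lemma~\ref{residual} with $r=2$.

Let $(a,r)=(3,3)$ or $(4,2)$, and assume, as we may, that $2^t>g$. The group $W=\Op r{\Sym(a)}^t$ is normal in $X$. Let $\beta\neq\delta$ with $|X:X_\beta|_r\leq g$. We claim that the group induced by $X_\beta$ on the parts of $\delta$ does not contain $\Alt(t)$.

Suppose that it does. Then $X_\beta$ has $\Alt(t)$ as a composition factor, so it also induces at least $\Alt(t)$ on the parts of $\beta$. Its soluble normal subgroup $P=W\cap X_\beta$ therefore fixes every part of $\beta$. Since $|W:P|<2^t$, the group $P$ is transitive on some part of $\delta$, and hence on every part. So $\beta=\delta$, a contradiction.

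The claim applies to three of the $\beta_i$, and gives three $g$-coprime proper subgroups of $\Alt(t)$. By Proposition~\ref{simple}, $t$ is small.
\end{proof}

\section{Parabolic actions and groups of low rank}\label{low}

\begin{proof}[Proof of Theorem~A for parabolic actions and for groups of low rank]
Let $T$ be of Lie type over $\mathbb F_q$, of characteristic $p$ and rank $\ell$.

\smallskip
\noindent\textsc{Case $\Op pX\neq1$. }Here the rank is arbitrary. By the Borel--Tits theorem, $X$ lies in a proper parabolic subgroup normalized by $(G_0)_\delta$. By maximality, $X$ is itself parabolic, and it is obtained by deleting at most three nodes of the diagram. By the Bruhat decomposition, every orbit on $\Delta\setminus\{\delta\}$ of a Borel subgroup contained in $X$ has length divisible by $q$. Hence $q\leq g$.

If $\ell$ is large, the Levi factor $X/\Op pX$ has a component whose rank is at least a fixed positive multiple of $\ell$. Lemma~\ref{residual} with $r=p$ shows that $\ell$ is small. So $T$ is small.

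\smallskip
\noindent\textsc{Case $\Op pX=1$ and $T$ of low rank. }Take $X_1$ and $X_2$ as in Lemma~\ref{LP}, and note that $X_1=X_2\E{X_1}$. A nonabelian composition factor of $X$ of largest order either has order at most $J$ or satisfies the hypothesis of Lemma~\ref{residual} with $r=p$. So all nonabelian composition factors are small, and $X/X_2$ is small. By Lemma~\ref{abelian}, $X$ is small.
\end{proof}

\section{Classical groups}\label{classical}

\begin{proof}[Proof of Theorem~A for the classical groups]
By Section~\ref{low}, we may assume that the natural module $V$ of $T$ has dimension $n\geq30$ and that $X$ is not parabolic. By Aschbacher's theorem, $M=(G_0)_\delta$ lies in one of the classes $\mathcal C_1,\ldots,\mathcal C_8,\mathcal S$. We take the structure of $X$ from~\cite[Chapter~4]{KL}.

\smallskip
\noindent\textsc{Case $M\in\mathcal C_5\cup\mathcal C_8\cup\mathcal S$. }The group $X$ is almost simple, and so it is small by Lemma~\ref{residual}.

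\smallskip
\noindent\textsc{Case $M\in\mathcal C_6$. }Here $n=r^m$ and $|\Op rX|=r^{2m}$. The quotient $X/\Op rX$ contains $\Sp_{2m}(r)$ or $\Omega_{2m}^\pm(2)$ with index at most $2$. By Lemma~\ref{residual}, $X$ is small.

\smallskip
\noindent\textsc{Case $M\in\mathcal C_1\cup\mathcal C_3\cup\mathcal C_4$, or $M\in\mathcal C_2$ with two summands. }Suppose that $X$ is insoluble. Then $X/\E X$ is soluble. Also $X$ has a classical composition factor $S$ such that $\log|S|$ is at least a fixed positive multiple of $\sqrt n\log q$. By Lemma~\ref{residual}, $n$ and $\log q$ are small, and so $T$ is small.

If $X$ is soluble, then it has type $\GL_1(q^n)$ or $\GU_1(q^n)$ with $n$ prime, and it has a cyclic normal subgroup of index $n$. Let $s$ be a primitive prime divisor of $q^n-1$ or $q^{2n}-1$, respectively. Then $s>n$, and $X$ has a non-trivial normal Sylow $s$-subgroup. By Remark~\ref{weak} we have $n<g$, and Lemma~\ref{abelian} applies.

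\smallskip
\noindent\textsc{Case $M\in\mathcal C_2\cup\mathcal C_7$ of type $L\wr\Sym(t)$, with $L$ insoluble. }The group $X$ has $t$ or $2t$ components, all with the same simple quotient, and $\cent X{\E X}$ is soluble. If $t\geq5$, then $X$ induces at least $\Alt(t)$ on the $t$ factors, so every orbit on components has length divisible by $t$. By Lemma~\ref{homog}, the group $L$ and the number $t$ are small. Hence $X$ is small.

\smallskip
\noindent\textsc{Case $M\in\mathcal C_2$ of type $L\wr\Sym(t)$, with $L$ soluble. }This is the only remaining case. Here $X$ is the stabilizer of a decomposition $V=V_1\oplus\cdots\oplus V_t$ with $\dim V_i\leq4$. The group $L$ is $\GL_1(q)$, $\GU_1(q)$, $\OO_1(q)$ or $\OO_2^\pm(q)$, or else $q\leq3$ and $L$ is one of
\[
\GL_2(q),\quad\GU_2(q),\quad\Sp_2(q),\quad\OO_4^+(q),\quad\GU_3(2),\quad\OO_3(3).
\]
Thus $L$ has a cyclic normal subgroup of index at most an absolute constant. By Lemma~\ref{abelian}, it suffices to show that $t$ is small. We assume that $t\geq6$ and $2^{t-3}>g$.

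If $L$ is a $2$-group, apply Lemma~\ref{residual} with $r=2$. Otherwise, there are a prime $r$ and an element $w\in\Op rL$ of order $r$ fixing no non-zero vector. Indeed, we take a scalar if $\Z L$ contains a non-identity one. In the remaining groups, we take a rotation in $\OO_2^\pm(q)$, and a fixed-point-free element of order $3$ in $\GL_2(2)=\Sp_2(2)$ or $\OO_4^+(2)$.

We now replace $T$ and $X$ by their preimages in the quasisimple matrix group, and we identify the points of $\Delta$ with decompositions. The group $W=\Op rL^t\cap T$ is normal in $X$. Let $\beta=\{V_1',\ldots,V_t'\}\neq\delta$ with $|X:X_\beta|_r\leq g$. We claim that the group induced by $X_\beta$ on the $V_i$ does not contain $\Alt(t)$.

Suppose that it does. As in Section~\ref{alt}, $X_\beta$ induces at least $\Alt(t)$ on the $V_j'$, and $P=W\cap X_\beta$ stabilizes every $V_j'$. The quotient of the full isometry group by $T$ is abelian with at most two generators. So the subgroup $(\langle w\rangle^{t-1}\times1)\cap T$ of $W$ has order at least $r^{t-3}>|W:P|$. Hence $P$ contains an element that is trivial on $V_t$ and has no eigenvalue $1$ on some $V_i$. Thus the $P$-modules $V_i$ and $V_t$ have no common composition factor. By $2$-transitivity, the same holds for any two of the summands.

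It follows that $V_1'=\bigoplus_i(V_1'\cap V_i)$. The set $I=\{i\mid V_1'\cap V_i\neq0\}$ has size at most $4$, and it has at most $t$ images under $X_\beta$. So $|I|=1$, and $V_1'$ is one of the $V_i$. By transitivity $\beta=\delta$, a contradiction.

The claim applies to three of the $\beta_i$. So $\Alt(t)$ has three $g$-coprime proper subgroups, and $t$ is small by Proposition~\ref{simple}. This completes the proof of Theorem~A.
\end{proof}

\section{Primitive groups}\label{final}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H=G_\omega$. Let $\omega_1,\ldots,\omega_4\neq\omega$ be points such that the lengths $d_i=|\omega_i^H|$ are $g$-coprime. By the O'Nan--Scott theorem, either $G$ has a regular normal subgroup, or $G$ is of type AS, PA, SD or CD.

\smallskip
\noindent\textsc{The group $G$ has a regular normal subgroup $R$. }We identify the points with the elements of $R$, on which $H$ acts by conjugation. By primitivity, $R$ has no proper non-trivial $H$-invariant subgroup. If $R$ is abelian, then it is a faithful irreducible $H$-module, and $H$ is small by Theorem~\ref{linear}.

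Let $R$ be nonabelian. Each orbit $\omega_i^H$ generates $R$, so the $H_{\omega_i}$ are core-free in $H$. Suppose that $P=\Op pH\neq1$. Then $\cent RP=1$, so $p$ does not divide $|R|$. By coprime action, $R$ has a unique $P$-invariant Sylow subgroup for each prime, and this subgroup is $H$-invariant. Thus $R$ has prime power order and $R=\Z R$, a contradiction. Hence $\FF H=\E H$, and $H$ is small by Corollary~\ref{components}.

\smallskip

In the other cases $G\leq G_0\wr\Sym(m)$ acts on $\Delta^m$, with $m\geq1$ and $\omega=(\delta,\ldots,\delta)$. Here $G_0$ is the primitive group, of type AS or SD, induced on $\Delta$ by the stabilizer of the first coordinate. The socle of $G$ is the $m$th power of the socle of $G_0$. As $H$ is transitive on the coordinates, we may assume that the first coordinate $\beta_i$ of $\omega_i$ differs from $\delta$.

\smallskip
\noindent\textsc{Types AS and PA. }Let $T$ be the socle of $G_0$, let $B=G\cap G_0^m$, and let $G_1$ be the projection of $B$ to the first coordinate. Then $T\leq G_1\unlhd G_0$, and $B_\omega$ projects onto $X=(G_1)_\delta$. So $|\beta_i^X|$ divides $d_i$. By Theorem~A and Lemma~\ref{up}, $X$ is small. Since $|H|\leq|X|^mm!$, it remains to show that $m$ is small.

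Let $\Sigma_i$ be the set of coordinates in which $\omega_i$ differs from $\omega$. The length of the orbit of $\omega_i$ under $T_\delta^m\unlhd H$ divides $d_i$, and it is a product of $|\Sigma_i|$ non-trivial subdegrees of $T$. The number of primes dividing $|T_\delta|$ is small. By (F3) and Lemma~\ref{heavy}, two of the sets $\Sigma_i$ have small size. As $H_{\omega_i}$ stabilizes $\Sigma_i$, Lemma~\ref{count} shows that $m$ is small.

\smallskip
\noindent\textsc{Types SD and CD. }Now $\Delta$ is the set of cosets of the diagonal subgroup $D$ in $T^k$, for a nonabelian simple group $T$. The stabilizer $(G_0)_\delta\leq\Aut(T)\times\Sym(k)$ projects onto a primitive group $P\leq\Sym(k)$. The normal subgroup $D^m$ of $H$ fixes only $\omega$, and $H$ is transitive on its factors. By Proposition~\ref{layer} and Lemma~\ref{count}, $|T|$ and $m$ are bounded. It remains to bound $k$.

The length of the $(G_0)_\delta$-orbit of $\beta_i$ divides $m!\,d_i$. Let $K=(G_0)_\delta\cap\Sym(k)$. This is a normal subgroup of $(G_0)_\delta$, and $|P:K|$ divides $|\Aut(T)|$. Write $\beta_i=D(t_1,\ldots,t_k)$. An element of $K_{\beta_i}$ multiplies all entries of this tuple on the left by one element of $T$. So the subgroup $A_i$ of $K_{\beta_i}$ fixing the tuple has index dividing $|T|$.

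The $t_j$ are not all equal, so $A_i$ is intransitive on $\{1,\ldots,k\}$, and hence core-free in the primitive group $P$. Moreover, $|P:A_i|$ divides $|\Aut(T)|\,|T|\,m!\,d_i$. Thus $A_1,\ldots,A_4$ are $g'$-coprime for some bounded $g'$. By Theorem~\ref{corefree}, $|P|$ is bounded, and therefore so are $k$ and $|H|$.
\end{proof}

\end{document}
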